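\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Collapsing of the continuity method]{A short proof of the collapsing of the continuity method on Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Zhang and Z. Zhang proved that, when the continuity method collapses a projective manifold along a Fano fibration, the metrics converge to a singular K\"ahler metric on the base, globally as currents and locally uniformly away from the singular fibers. We give a short proof of this theorem. The potentials converge by a barrier argument, and the metrics converge by two applications of one Schwarz lemma with asymptotically sharp constant.
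\end{abstract}

\maketitle

\section{Background and main result}

The continuity method of La Nave and Tian \cite{LT} (see also \cite{Ru}) deforms a K\"ahler metric $\omega_0$ through the solutions of
\begin{equation}\label{cm}
\omega(t)=\omega_0-t\Ric(\omega(t)).
\end{equation}
We work on a connected projective manifold $X$ of dimension $n$, with $\omega_0\in2\pi c_1(L)$ for an ample $\mathbb Q$-line bundle $L$. By \cite[Theorem 1.1]{LT}, equation \eqref{cm} has a unique smooth solution for $0\le t<T$, where $T$ is the supremum of those $t$ for which $L+tK_X$ is ample.

A finite $T$ is rational, and can be scaled to $1$. Then $L+K_X$ is semi-ample. For $\ell$ sufficiently large and divisible, the sections of $\ell(L+K_X)$ define a surjective map with connected fibers
\begin{equation}\label{fib}
f:X\to Y\subset\mathbb{CP}^N
\end{equation}
onto a normal projective variety (see \cite{La,Ma}). The behavior of $\omega(t)$ as $t\to1$ depends on $k=\dim Y$.
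\begin{itemize}
\item[(1)] If $k=0$, then $X$ is Fano and shrinks to a point.
\item[(2)] If $k=n$, the volume does not collapse. This case is treated in \cite{LT,LTZ}.
\item[(3)] If $1\le k\le n-1$, then $f$ is a Fano fibration, and \cite[Conjecture 4.1]{LT} predicts that $\omega(t)$ collapses to a metric on $Y$.
\end{itemize}

This paper concerns case (3). Let $S\subset Y$ be the union of the singular set of $Y$ and the set of critical values of $f$, and put $Y^\circ=Y\setminus S$, $X^\circ=f^{-1}(Y^\circ)$ and $X_y=f^{-1}(y)$. We give a new proof of the following theorem of Y. Zhang and Z. Zhang \cite[Theorem 1.1]{ZZ}.

\begin{thm}\label{main}
Suppose that $T=1$ and $1\le k\le n-1$. For every K\"ahler metric $\omega_0\in2\pi c_1(L)$ there is a closed positive $(1,1)$-current $\omega_Y$ on $Y$, which is a K\"ahler metric on $Y^\circ$, such that the solution of \eqref{cm} has the following properties as $t\to1$.
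\begin{itemize}
\item[(i)] $\omega(t)\to f^*\omega_Y$ as currents on $X$.
\item[(ii)] $\omega(t)\to f^*\omega_Y$ in $C^0(f^{-1}(K),\omega_0)$ for every compact set $K\subset Y^\circ$.
\end{itemize}
\end{thm}

As in \cite{ZZ}, this settles the Gromov-Hausdorff convergence when there are no singular fibers.

\begin{cor}\label{gh}
If in addition $S=\emptyset$, then $(X,\omega(t))$ converges to $(Y,\omega_Y)$ in the Gromov-Hausdorff topology as $t\to1$.
\end{cor}

The proof in \cite{ZZ} follows the method of Tosatti, Weinkove and Yang \cite{TWY}. It first compares $\omega(t)$ with a collapsing model metric, using weighted estimates that degenerate along $S$, and identifies the weak limit by pluripotential theory. It then estimates two time derivatives of the potential, proves a sharp trace inequality, and uses a third order estimate of Calabi type to obtain convergence on the fibers.

Our argument has the following four steps.
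\begin{itemize}
\item[(a)] A barrier shows that the potentials converge locally uniformly on $X^\circ$. This gives (i).
\item[(b)] A Schwarz lemma, Lemma \ref{sharp}, turns a small potential into a sharp lower bound for the metric. With (a), it gives $\omega(t)\ge(1-o(1))f^*\omega_Y$ locally on $X^\circ$.
\item[(c)] The resulting volume bound on the fibers shows that the potential, measured from that of the model metric, oscillates by $o(1-t)$ along each fiber.
\item[(d)] The model metric has curvature $O(1/(1-t))$, so (c) is exactly the smallness needed to apply Lemma \ref{sharp} again. This gives (ii).
\end{itemize}
There are no time derivatives, no third order estimates, and no estimates of the blow-up rate of any quantity along $S$. Besides Yau's theorem \cite{Y}, we quote two analytic results, both of which are also starting points of \cite{ZZ}. One solves a Monge-Amp\`ere equation on $Y$ (Theorem \ref{base}), and the other is the uniform $L^\infty$ estimate for degenerating K\"ahler classes (Theorem \ref{linfty}).

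\begin{rem}
Several ideas come from earlier work. Step (a) is an elliptic form of the barrier argument of Song and Tian \cite[Proposition 5.4]{ST12}, with a logarithmic pole as in Tsuji \cite{Ts}. Multiplying a small potential by a large constant in the maximum principle, and controlling a metric by its trace and determinant, are devices of \cite{TWY}. Subtracting the fiber average of the potential goes back to \cite{ST07,To}. The order of steps (b)--(d) appears in recent work of Fong and Liu \cite{FL} on constant scalar curvature metrics. In that setting they obtain the sharp Schwarz estimate by Moser iteration with a uniform Sobolev inequality, and they finish by a blow-up argument with $W^{2,p}$ and higher order estimates. Our point is that for \eqref{cm} one elementary lemma does both jobs.
\end{rem}

Section \ref{s2} introduces $\omega_Y$ and the model metrics. Section \ref{s3} contains step (a), and Section \ref{s4} contains steps (b)--(d).

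\section{The limiting metric and the model metrics}\label{s2}

We write $m=n-k$, $\ddc=\sqrt{-1}\partial\bar\partial$ and $\Delta_\omega=\tr_\omega\ddc$. Functions and forms on $Y$ are identified with their pullbacks to $X$. Let $\chi=\ell^{-1}\omega_{FS}$, where $\omega_{FS}=\ddc\log|\zeta|^2$ in homogeneous coordinates $\zeta$ on $\mathbb{CP}^N$. Since $[\omega_0]-2\pi c_1(X)=[\chi]$, there is a smooth positive volume form $\Omega$ on $X$ with
\begin{equation}\label{Omega}
\ddc\log\Omega=\chi-\omega_0.
\end{equation}
The number $V=\int_{X_y}\omega_0^m$ does not depend on $y\in Y^\circ$.

\begin{thm}[{\cite[Theorem 4.1]{EGZ}, \cite[Theorem 3.2]{ST12}}]\label{base}
Let $f:X\to Y\subset\mathbb{CP}^N$ be a holomorphic map with connected fibers from a projective manifold onto a normal projective variety of dimension $k$, and define $Y^\circ$ and $\chi$ as above. For every smooth positive volume form $\Omega'$ on $X$ there is a bounded $\chi$-plurisubharmonic function $\psi$ on $Y$, smooth on $Y^\circ$, with $(\chi+\ddc\psi)^k=e^\psi f_*\Omega'$.
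\end{thm}

Song and Tian state this for the pluricanonical map. Their proof uses only bounds on the density $f_*\Omega'/\chi^k$ that hold for every such fibration (see \cite[Propositions 3.2 and 3.3]{ST12}), and the result is applied to Fano fibrations in \cite{ZZ,Be}.

Take $\Omega'=\Omega/\bigl(\binom nkV\bigr)$ and set
\[
\omega_Y=\chi+\ddc\psi .
\]
This is a closed positive current on $Y$ and a K\"ahler metric on $Y^\circ$. It is the current constructed in \cite{ZZ}.

For $y\in Y^\circ$ let $\Omega_y$ be the volume form $\Omega/\omega_Y^k$ on $X_y$. By the equation for $\psi$, the volume form $\binom nk^{-1}e^{\psi(y)}\Omega_y$ has total mass $V$. By Yau's theorem it equals $(\omega_0|_{X_y}+\ddc u_y)^m$ for a unique K\"ahler potential $u_y$ with $\int_{X_y}u_y\,\omega_0^m=0$. The implicit function theorem shows that the $u_y$ form a smooth function $u$ on $X^\circ$. Thus $\bar\omega=\omega_0+\ddc u$ is positive along the fibers, and
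\begin{equation}\label{semi}
\binom nk\,\bar\omega^m\wedge\omega_Y^k=e^\psi\Omega\qquad\text{on }X^\circ.
\end{equation}
Fix $a>0$ and a compact subset of $X^\circ$. On this set $\bar\omega+C\omega_Y>0$ for large $C$, and $\omega_Y^{k+1}=0$. Hence for small $\e>0$ we have there
\begin{equation}\label{model}
a\omega_Y+\e\bar\omega>0,\qquad (a\omega_Y+\e\bar\omega)^n=\bigl(a^k+O(\e)\bigr)\e^me^\psi\Omega.
\end{equation}
Our model metrics are $\hat\omega_\e=\omega_Y+\e\bar\omega$.

Finally, choose homogeneous polynomials $P_j$ of a common degree $d$ whose common zero set is $S$, and let $\sigma=\frac1{\ell d}\log\bigl(\sum_j|P_j|^2/|\zeta|^{2d}\bigr)-C$ with $C$ large. Then $\sigma$ is smooth on $Y^\circ$, and
\begin{equation}\label{sigma}
\sigma\le0,\qquad \chi+\ddc\sigma\ge0\ \text{ on }Y^\circ,\qquad \sigma\to-\infty\ \text{ along }S.
\end{equation}
If $S=\emptyset$ we take $\sigma=0$.

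\section{Global estimates and convergence as currents}\label{s3}

For $\frac12\le t<1$ put $\e=(1-t)/t\in(0,1]$ and $\omega_\e=\omega(t)/t$. It suffices to prove Theorem \ref{main} for $\omega_\e$ as $\e\to0$. Equation \eqref{cm} becomes
\begin{equation}\label{ric}
\Ric(\omega_\e)=(1+\e)\omega_0-\omega_\e\ge-\omega_\e .
\end{equation}
Define $\varphi_\e=\log\bigl(\omega_\e^n/\e^m\Omega\bigr)$. By \eqref{Omega} and \eqref{ric},
\begin{equation}\label{ma}
\omega_\e=\chi+\e\omega_0+\ddc\varphi_\e,\qquad \omega_\e^n=\e^me^{\varphi_\e}\Omega.
\end{equation}
The letters $C$ and $c$ denote positive constants independent of $\e$.

\begin{thm}[\cite{DP,EGZ08}; see also \cite{GPT}]\label{linfty}
Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, let $\chi\ge0$ be a smooth closed $(1,1)$-form, $\Omega$ a smooth positive volume form, and $A>0$. There is a constant $C$ with the following property. If $0<\e\le1$ and $\omega=\chi+\e\omega_0+\ddc\varphi$ is a K\"ahler metric with $\omega^n\le A\left(\int_X\omega^n\right)\Omega$, then $\osc_X\varphi\le C$.
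\end{thm}

\begin{lem}\label{c0}
We have $|\varphi_\e|\le C$ on $X$.
\end{lem}

\begin{proof}
Since $\chi^{k+1}=0$, at a maximum point of $\varphi_\e$ we have $\omega_\e^n\le(\chi+\e\omega_0)^n\le C\e^m\Omega$. So $\varphi_\e\le C$. Also $\int_X\omega_\e^n\ge\e^m\int_X\chi^k\wedge\omega_0^m=c\,\e^m$, so $\sup_X\varphi_\e\ge-C$. The same two inequalities show that Theorem \ref{linfty} applies with $A$ independent of $\e$.
\end{proof}

We will use the Chern-Lu inequality \cite{Ch,Lu,Y78} for the largest eigenvalue instead of the trace. The support function in the following proof is in the spirit of Ni \cite{Ni}.

\begin{lem}\label{cl}
Let $\Phi:(W,\omega)\to(Z,\omega_Z)$ be a holomorphic map of K\"ahler manifolds, where $\Ric(\omega)\ge-\omega$ and $\omega_Z$ has bisectional curvature at most $\kappa$. Let $\eta=\Phi^*\omega_Z$, and let $\Lambda$ be the largest eigenvalue of $\eta$ with respect to $\omega$. If $h$ is smooth near $x$ and $\Lambda e^{-h}$ has a positive local maximum at $x$, then
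\[
\Delta_\omega h\ge-1-\kappa\tr_\omega\eta\qquad\text{at }x.
\]
\end{lem}

\begin{proof}
A linear map and its transpose have the same norm. So $\Lambda$ is the maximum of $|\Phi^*\alpha|_\omega^2/|\alpha|^2_{\omega_Z}$ over the nonzero $(1,0)$-covectors $\alpha$ at the image point. Take a maximizing $\alpha$ at $\Phi(x)$, and extend it with constant coefficients in normal coordinates at $\Phi(x)$. The smooth function $\Lambda_0=|\Phi^*\alpha|_\omega^2/(|\alpha|^2_{\omega_Z}\circ\Phi)$ is at most $\Lambda$, with equality at $x$. Hence $\Delta_\omega h\ge\Delta_\omega\log\Lambda_0$ at $x$.

The Bochner formula for the holomorphic $1$-form $\Phi^*\alpha$, together with the Cauchy-Schwarz inequality and the Ricci bound, gives $\Delta_\omega\log|\Phi^*\alpha|^2_\omega\ge-1$. In normal coordinates, the curvature bound gives $\ddc\log|\alpha|^2_{\omega_Z}\le\kappa\,\omega_Z$ at $\Phi(x)$. Pull back the second inequality, take its trace, and subtract.
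\end{proof}

\begin{lem}\label{rough}
We have $\chi\le C\omega_\e$ on $X$.
\end{lem}

\begin{proof}
Apply Lemma \ref{cl} to $f:(X,\omega_\e)\to(\mathbb{CP}^N,\chi)$ with $h=(\kappa+1)\varphi_\e$. By \eqref{ma}, $\Delta_{\omega_\e}h\le(\kappa+1)(n-\tr_{\omega_\e}\chi)$. So $\Lambda\le\tr_{\omega_\e}\chi\le(\kappa+1)n+1$ at a maximum point of $\Lambda e^{-h}$. Since $h$ is uniformly bounded by Lemma \ref{c0}, $\Lambda\le C$ everywhere.
\end{proof}

The main result of this section does not use the last two lemmas, which are needed only in Section \ref{s4}.

\begin{thm}\label{weak}
As $\e\to0$, $\varphi_\e\to\psi$ locally uniformly on $X^\circ$ and in $L^1(X)$. In particular $\omega_\e\to f^*\omega_Y$ as currents on $X$.
\end{thm}

\begin{proof}
Let $C_0$ be a bound for $|\varphi_\e|$ and $|\psi|$. Fix $0<\delta<\frac12$ and a sign $s=\pm1$, and consider
\[
H=s\bigl(\varphi_\e-(1+s\delta)\psi-\e u\bigr)+\delta\sigma
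\qquad\text{on}\qquad D=\{\delta\sigma\ge-3C_0-1\}.
\]
The set $D\subset X^\circ$ is compact and independent of $\e$. In this proof the terms $O(\e)$ may depend on $\delta$.

On $\partial D$ we have $H\le-1+O(\e)<0$ for small $\e$. So if the maximum of $H$ on $D$ is positive, it is attained at an interior point $x$. Put $\theta=(1+s\delta)\omega_Y+\e\bar\omega$. By \eqref{ma} and \eqref{sigma}, at $x$,
\[
0\ge\ddc H=s(\omega_\e-\theta)+\delta(\chi+\ddc\sigma)\ge s(\omega_\e-\theta).
\]
Both $\omega_\e$ and $\theta$ are positive, so $s\log(\omega_\e^n/\theta^n)\le0$ at $x$. By \eqref{model} and \eqref{ma}, this says that
\[
s(\varphi_\e-\psi)\le sk\log(1+s\delta)+O(\e)\le2k\delta+O(\e)\qquad\text{at }x.
\]
Since $\sigma\le0$, it follows in all cases that $H\le(2k+C_0)\delta+O(\e)$ on $D$. Using both signs, we obtain
\[
|\varphi_\e-\psi|\le\delta\bigl(2k+2C_0+|\sigma|\bigr)+O(\e)\qquad\text{on }D.
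\]
A given compact subset of $X^\circ$ lies in $D$ for all small $\delta$. Letting $\e\to0$ and then $\delta\to0$ proves the local uniform convergence. The $L^1$ convergence follows by dominated convergence, and the last assertion follows from \eqref{ma}.
\end{proof}

\section{Uniform convergence on the regular part}\label{s4}

From now on $o(1)$ denotes a number that tends to $0$ with $\e$ and does not depend on the point of the compact set under consideration.

Let $B$ be any coordinate ball in $Y^\circ$ whose coordinates $z$ are defined near the compact set $\overline B\subset Y^\circ$, and let $U=f^{-1}(B)$. After replacing $u$ by $u+C|z|^2$, we may assume that $\bar\omega$ is a K\"ahler metric near $\overline U$. This changes neither the restriction of $\bar\omega$ to the fibers nor \eqref{semi} and \eqref{model}, and it ensures that $\hat\omega_\e\ge\omega_Y$. Put $\phi_\e=\varphi_\e-\psi-\e u$. By \eqref{model}, \eqref{ma} and Theorem \ref{weak}, on $\overline U$ we have
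\begin{equation}\label{local}
\omega_\e=\hat\omega_\e+\ddc\phi_\e,\qquad \phi_\e\to0,\qquad \hat\omega_\e^n/\omega_\e^n\to1,
\end{equation}
where both limits are uniform.

The next lemma is the key to the proof. It allows the curvature of the target to blow up, provided that the potential is correspondingly small.

\begin{lem}\label{sharp}
For each small $\e$, let $\eta_\e\le\hat\omega_\e$ be a form on $U$ that is the pullback, by a holomorphic map, of a K\"ahler metric with bisectional curvature at most $\kappa_\e$, where $\kappa_\e\ge1$. Suppose that there are functions $w_\e\in C^\infty(U)$ with
\begin{equation}\label{hyp}
\kappa_\e\sup_U|w_\e|\to0,\qquad \omega_\e-\ddc w_\e\ge(1-o(1))\hat\omega_\e\quad\text{on }U.
\end{equation}
Then $\eta_\e\le(1+o(1))\omega_\e$ on every compact subset of $U$.
\end{lem}

\begin{proof}
We drop the index $\e$. Choose $A=A_\e\to\infty$ so slowly that $A\kappa\sup_U|w|\to0$. Fix $\rho\in C^\infty_c(B)$ with $0\le\rho\le1$ and $\rho=1$ on the image of the given compact set. The forms $\pm\ddc\rho$ and $\sqrt{-1}\partial\rho\wedge\bar\partial\rho$ are at most $C\chi$, so Lemma \ref{rough} gives
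\[
\Delta_\omega\log\rho^2\ge-C\rho^{-2}\qquad\text{where }\rho>0.
\]

Let $\Lambda$ be the largest eigenvalue of $\eta$ with respect to $\omega$. The function $\rho^2\Lambda e^{-A\kappa w}$ has compact support in $U$; let $x$ be a maximum point. Since $e^{-A\kappa w}\to1$ uniformly, it is enough to show that $\rho^2\Lambda\le1+o(1)$ at $x$. We may therefore restrict to those $\e$ for which $\rho^2\Lambda>1$ at $x$. Writing $\tau=\tr_\omega\hat\omega$, we then have at $x$
\[
1\le\rho^{-2}<\Lambda\le\tr_\omega\eta\le\tau .
\]
Apply Lemma \ref{cl} with $h=A\kappa w-\log\rho^2$. By \eqref{hyp}, at $x$,
\[
-\tau-\kappa\tau\le\Delta_\omega h\le A\kappa\bigl(n-(1-o(1))\tau\bigr)+C\tau .
\]
Dividing by $A\kappa$ gives $\bigl(1-o(1)-(C+2)/A\bigr)\tau\le n$, so $\tau\le n+o(1)$ at $x$.

The eigenvalues $\lambda_1,\dots,\lambda_n$ of $\hat\omega$ with respect to $\omega$ at $x$ have sum $\tau$, and by \eqref{local} their product tends to $1$. Hence
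\[
\sum_i(\lambda_i-1-\log\lambda_i)\le o(1).
\]
Each term is nonnegative and is small only when $\lambda_i$ is close to $1$. So all $\lambda_i\to1$, and $\rho^2\Lambda\le\max_i\lambda_i=1+o(1)$ at $x$.
\end{proof}

\begin{lem}\label{horizontal}
On every compact subset of $X^\circ$ we have $\omega_\e\ge(1-o(1))\omega_Y$.
\end{lem}

\begin{proof}
Apply Lemma \ref{sharp} to $f:U\to(B,\omega_Y)$, with $\kappa_\e$ constant and $w_\e=\phi_\e$. The hypotheses \eqref{hyp} hold by \eqref{local}. Since $B$ is arbitrary, a finite covering gives the claim.
\end{proof}

On the fibers we need the following stability estimate. Its proof is the classical level set argument for equations in divergence form, as in Talenti \cite{Ta}.

\begin{lem}\label{stab}
Let $(F,\theta)$ be a compact connected K\"ahler manifold of dimension $m\ge1$, and let $0<\delta\le1$. If $\theta_v=\theta+\ddc v$ is a K\"ahler metric with $\theta_v^m\le(1+\delta)\theta^m$, then
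\[
\osc_Fv\le C\delta^{1/(2m)},
\]
where $C$ depends only on $m$, an upper bound for the volume of $\theta$, and a positive lower bound for its isoperimetric constant.
\end{lem}

\begin{proof}
All volumes, areas and gradients refer to $\theta$. Write $\theta_v^m=(1+q)\theta^m$. Then $-1\le q\le\delta$ and $\int_Fq=0$, so $|q|\le1$ and $\int_F|q|\le C\delta$. Moreover
\begin{equation}\label{div}
\ddc v\wedge\Theta=q\,\theta^m,\qquad\text{where}\qquad
\Theta=\sum_{j=0}^{m-1}\theta_v^j\wedge\theta^{m-1-j}\ge\theta^{m-1}
\end{equation}
is closed. Add a constant to $v$ so that $\{v>0\}$ and $\{v<0\}$ each have at most half of the total volume. Let $\gamma=1/(2m)$, and let $\mu(r)$ be the volume of $\{v>r\}$.

Let $r\in(0,\max v)$ be a regular value, and put $\Sigma=\{v=r\}$. Integrate \eqref{div} over $\{v>r\}$. By Stokes' theorem and the inequality $\Theta\ge\theta^{m-1}$,
\[
\int_\Sigma|\nabla v|\le C\int_{\{v>r\}}|q|\le C\min(\mu,\delta)\le C\delta^\gamma\mu^{1-\gamma}.
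\]
The isoperimetric inequality, the Cauchy-Schwarz inequality and the coarea formula now give
\[
c\,\mu^{2-2\gamma}\le\operatorname{Area}(\Sigma)^2\le\int_\Sigma|\nabla v|\int_\Sigma\frac1{|\nabla v|}\le C\delta^\gamma\mu^{1-\gamma}(-\mu').
\]
By Sard's theorem, $-(\mu^\gamma)'\ge c\,\delta^{-\gamma}$ for almost every $r\in(0,\max v)$. As $\mu^\gamma$ is nonincreasing, integration yields $\max v\le C\delta^\gamma\mu(0)^\gamma\le C\delta^\gamma$. The same argument applies to $-v$, which satisfies \eqref{div} with $-q$ in place of $q$.
\end{proof}

\begin{lem}\label{vertical}
We have $\sup_{y\in\overline B}\osc_{X_y}\phi_\e=o(\e)$.
\end{lem}

\begin{proof}
By Lemma \ref{horizontal}, $\beta=\omega_\e-a\omega_Y\ge0$ on $\overline U$ for some $a=1-o(1)$. Keeping one term in the binomial expansion, and using $\omega_Y^{k+1}=0$, we get
\[
\omega_\e^n=(\beta+a\omega_Y)^n\ge\binom nka^k\,\beta^m\wedge\omega_Y^k=\binom nka^k\,\omega_\e^m\wedge\omega_Y^k .
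\]
On the other hand, $\omega_\e^n=\binom nk\e^me^{\varphi_\e-\psi}\,\bar\omega^m\wedge\omega_Y^k$ by \eqref{semi} and \eqref{ma}. Therefore on each fiber $X_y$ with $y\in\overline B$,
\[
\bigl(\bar\omega+\ddc(\phi_\e/\e)\bigr)^m=(\omega_\e/\e)^m\le a^{-k}e^{\varphi_\e-\psi}\,\bar\omega^m\le(1+o(1))\,\bar\omega^m .
\]
The manifolds $(X_y,\bar\omega|_{X_y})$ form a smooth family over the compact set $\overline B$, so the constant in Lemma \ref{stab} is uniform in $y$. That lemma, with $v=\phi_\e/\e$, proves the claim.
\end{proof}

We can now compare $\omega_\e$ with the model metric.

\begin{thm}\label{unif}
On every compact subset of $U$,
\[
(1-o(1))\hat\omega_\e\le\omega_\e\le(1+o(1))\hat\omega_\e .
\]
\end{thm}

\begin{proof}
We verify the hypotheses of Lemma \ref{sharp} for $\eta_\e=\hat\omega_\e$. This form is the pullback of the product metric $\omega_Y\oplus\e\bar\omega$ under the map $(f,\mathrm{id}):U\to B\times U$. The product metric has bisectional curvature at most $\kappa_\e=C/\e$. Define
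\[
\underline\phi_\e(y)=\frac1V\int_{X_y}\phi_\e\,\bar\omega^m,\qquad w_\e=\phi_\e-\underline\phi_\e .
\]
Lemma \ref{vertical} gives $\kappa_\e\sup_U|w_\e|\to0$.

By Lemma \ref{horizontal} and the bound $\omega_Y\le C\bar\omega$, on $U$ we have
\[
\ddc\phi_\e=\omega_\e-\omega_Y-\e\bar\omega\ge-o(1)\bar\omega .
\]
Integration along the fibers commutes with $\ddc$ and preserves positivity, and $\bar\omega$ is closed. Hence
\[
\ddc\underline\phi_\e=V^{-1}f_*(\ddc\phi_\e\wedge\bar\omega^m)\ge-o(1)f_*(\bar\omega^{m+1})\ge-o(1)\omega_Y,
\]
because $f_*(\bar\omega^{m+1})$ is a fixed smooth $(1,1)$-form near $\overline B$. Since $\omega_Y\le\hat\omega_\e$, it follows that
\[
\omega_\e-\ddc w_\e=\hat\omega_\e+\ddc\underline\phi_\e\ge(1-o(1))\hat\omega_\e .
\]

Lemma \ref{sharp} now shows that, on a given compact subset of $U$, all eigenvalues of $\hat\omega_\e$ with respect to $\omega_\e$ are at most $1+o(1)$. Their product tends to $1$ by \eqref{local}, so they all tend to $1$ uniformly.
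\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $\omega(t)=t\omega_\e$, and that $\e\to0$ as $t\to1$. Part (i) follows from Theorem \ref{weak}. On $\overline U$ the forms $\hat\omega_\e$ are bounded by $C\omega_0$ and converge uniformly to $f^*\omega_Y$. So Theorem \ref{unif} gives $|\omega_\e-f^*\omega_Y|_{\omega_0}\to0$ uniformly on compact subsets of $U$. Any compact $K\subset Y^\circ$ is covered by finitely many compact subsets of such balls $B$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gh}]
Here Lemma \ref{horizontal} and part (ii) of Theorem \ref{main} hold on all of $X$. By the former, $f:(X,\omega(t))\to(Y,\omega_Y)$ is $(1+o(1))$-Lipschitz. By the latter, the diameters of the fibers tend to $0$ uniformly, and the $\omega_0$-horizontal lift of a curve in $Y$ has length at most $1+o(1)$ times that of the curve. So the surjection $f$ distorts distances by $o(1)$.
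\end{proof}

\begin{rem}
Restricting Theorem \ref{unif} to a smooth fiber also recovers \cite[Lemma 4.8]{ZZ}: the metrics $(1-t)^{-1}\omega(t)|_{X_y}$ converge uniformly to $\bar\omega|_{X_y}$, whose Ricci form is $\omega_0|_{X_y}$. The proof also covers the non-projective situation of \cite[Corollary 1.3]{ZZ}, where $f$ is a submersion with connected fibers between compact K\"ahler manifolds and $[\omega_0]-2\pi c_1(X)=f^*[\chi]$ for a K\"ahler metric $\chi$ on $Y$. In that case one obtains $\psi$ from the Aubin-Yau theorem, takes $\sigma=0$, and uses $(Y,\chi)$ as the target in Lemma \ref{rough}.
\end{rem}

\end{document}
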